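# Nevanlinna functions bounded on a given set, and a question of Massaneda and Thomas

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary subset Λ of the unit disc we determine all least harmonic majorants of log⁺|f|, where f ranges over the Nevanlinna functions with |f| ≤ 1 on Λ. Gardiner's characterization of Nevanlinna sampling sets decides when 0 is the only such majorant. Our criterion is an explicit series that depends only on which dyadic cells meet Λ. For a hyperbolic lattice, the majorants are exactly the Poisson integrals of measures carried by countably many Beurling–Carleson sets. We also prove that the five conditions in the general sampling theorem of Massaneda and Thomas are equivalent, which answers their question.

## 1. Introduction

### Notation

Let 𝒩 be the Nevanlinna class of the unit disc 𝔻, and let 𝕋 = ∂𝔻. Put
$$\rho(z,w)=\Big|\frac{z-w}{1-\bar wz}\Big|,\qquad g(z,w)=\log\frac1{\rho(z,w)},\qquad P_\zeta(z)=\frac{1-|z|^2}{|\zeta-z|^2}.$$
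Write D(z,r) = {w : ρ(z,w) < r} and $P[\nu]=\int P_\zeta\,d\nu(\zeta)$. Constants in ≲ and ≍ are absolute unless stated otherwise.

A *square* is one of the sets Q = Q_{n,k} = Φ_Q([0,1)²), where n ≥ 1, 0 ≤ k < 2ⁿ and
$$\Phi_Q(x,y)=(1-2^{-n}+2^{-n-1}y)\,e^{2\pi i(k+x)2^{-n}}.$$
The squares partition {1/2 ≤ |z| < 1}. We write n(Q) = n, ℓ_Q = 2⁻ⁿ, z_Q = Φ_Q(½,½) and ξ_Q = z_Q/|z_Q|. The radial projection of Q to 𝕋 is I_Q. Finally,
$$\kappa_Q(\zeta)=\ell_QP_\zeta(z_Q),\qquad S_{\mathcal F}(\zeta)=\sum_{Q\in\mathcal F}\kappa_Q(\zeta)$$
for a family 𝓕 of squares.

### Previously known results

A set Λ ⊂ 𝔻 is *sampling* for 𝒩 if sup_Λ|f| = sup_𝔻|f| for every f ∈ 𝒩. Equivalent definitions are given in [MT, Theorem 2.2 and Remark 1]. The analogous problem for differences of positive harmonic functions was solved by Hayman and Lyons [HL], and their result was refined by Gardiner [G1].

Fix δ ∈ (0,1). For a square meeting Λ, Massaneda and Thomas define the *vulnerability*
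$$w_Q(N)=\sup_{a_1,\dots,a_N}\ \inf_{\lambda\in\Lambda\cap\overline Q}\ \sum_{i=1}^N g(\lambda,a_i),$$
where the a_i range over the pseudohyperbolic δ-neighbourhood of $\overline Q$. A *Blaschke distribution* is a family of integers N_Q ≥ 0 with Σ ℓ_Q N_Q < ∞. Given one, call 𝓕 *admissible* if all its squares meet Λ and $\sum_{Q\in\mathcal F}\ell_Qw_Q(N_Q)<\infty$. Consider the following conditions, in which ν ranges over the nonzero finite positive singular measures on 𝕋.

- **(a)** For every Blaschke distribution, some admissible 𝓕 has S_𝓕 = ∞ everywhere on 𝕋.
- **(b)** For every Blaschke distribution and every ν, some admissible 𝓕 has S_𝓕 = ∞ ν-a.e.
- **(c)** Λ is sampling for 𝒩.
- **(d)** For every Blaschke distribution and every ν, some admissible 𝓕 has ∫ S_𝓕 dν = ∞.
- **(e)** For every Blaschke distribution and every ζ ∈ 𝕋, some admissible 𝓕 has S_𝓕(ζ) = ∞.

Theorem 3.1 of [MT] states that (a)⇒(b)⇒(c)⇒(d)⇒(e). The authors ask whether (a) and (e) are actually different.

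The strongest previous result is due to Gardiner [G2]; see also the survey [MT2]. Let q(A,t) be the least number of points a_i ∈ ℂ with Σ log(1/|z−a_i|) ≥ t on A. With a slightly different choice of squares, he proved that Λ is sampling if and only if
$$\sum_Q\ell_Q\,q\big(\ell_Q^{-1}(\Lambda\cap Q),\lfloor P_\zeta(z_Q)\rfloor\big)=\infty\quad\text{for every }\zeta\in\mathbb T.$$
This criterion leaves an extremal problem to be solved in each square. It does not describe the functions bounded on a set that fails to be sampling. Nor does it produce the single family required in (a).

### New results

For A ⊂ [0,1)², define γ_m(A) ∈ [0,1] as follows. Put γ₀(A) = 1 if A ≠ ∅, and γ₀(∅) = 0. Let A₁,…,A₄ be the parts of A in the four half-open quarters of the unit square, each rescaled to the unit square, and put
$$\gamma_m(A)=\frac{s}{1+s},\qquad s=\sum_{i=1}^4\gamma_{m-1}(A_i).\tag{1}$$
This is the electrical conductance of the dyadic tree of A, cut off at depth m. For A ⊂ Q write γ_m(A) = γ_m(Φ_Q⁻¹A), and set
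$$c_Q(t)=\gamma_{\lfloor t\rfloor}(\Lambda\cap Q),\qquad t\ge0.$$

Every f ∈ 𝒩∖{0} satisfies log|f| = log|B| + P[ν_f] − P[σ_f], where B is a Blaschke product and ν_f, σ_f are unique mutually singular finite positive measures. The function P[ν_f] is the least harmonic majorant of log⁺|f|.

Call ν **hidden** (from Λ) if ν = ν_f for some f ∈ 𝒩∖{0} with |f| ≤ 1 on Λ. Thus Λ is sampling exactly when only the zero measure is hidden.

**Theorem 1.** *Let Λ ⊂ 𝔻 be arbitrary, let ν be a finite positive measure on 𝕋, and let h = P[ν]. The following are equivalent.*

*(i) ν is hidden.*

*(ii) There is a Blaschke product B with |B| ≤ e^{−h} on Λ.*

*(iii) The set $\Lambda_h=\bigcup_{\lambda\in\Lambda}D(\lambda,e^{-1-h(\lambda)})$ is minimally thin at ν-almost every point of 𝕋.*

*(iv) $\sum_Q\kappa_Q(\zeta)\,c_Q(h(z_Q))<\infty$ for ν-almost every ζ.*

In particular, a zero-free F ∈ 𝒩 satisfies |BF| ≤ 1 on Λ for some Blaschke product B if and only if ν_F satisfies (iv). So Theorem 1 describes, up to their Blaschke factors, all Nevanlinna functions bounded by 1 on Λ.

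**Theorem 2.** *For every Λ ⊂ 𝔻, conditions (a)–(e) are equivalent to one another and to each of the following.*

**(f)** *$W(\zeta):=\sum_Q\kappa_Q(\zeta)\,c_Q(P_\zeta(z_Q))=\infty$ for every ζ ∈ 𝕋.*

**(g)** *There is no ζ ∈ 𝕋 at which $\Lambda_{P_\zeta}$ is minimally thin.*

A closed set K ⊂ 𝕋 is a *Beurling–Carleson set* if log⁺(1/dist(·,K)) is integrable on 𝕋. A *lattice* is a ρ-separated sequence Λ such that the discs D(λ,r) cover 𝔻 for some r < 1.

**Theorem 3.** *A finite positive measure is hidden from a lattice if and only if it is carried by a countable union of Beurling–Carleson sets.*

Gardiner's theorem tests point masses only. Theorem 3 shows that point masses do not determine the answer to our problem: all of them are hidden from a lattice, while many singular measures are not.

The main new points are Theorem 1 and the implication (e)⇒(a). The equivalence (c)⇔(f) is an explicit form of Gardiner's criterion, since Lemma 5 evaluates the hyperbolic analogue of q up to absolute constants. Our proofs use neither his theorem nor [MT, Theorem 3.1].

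## 2. Classical tools

We use three facts about minimal thinness, a property that passes to subsets. For (F1) and (F2) see [AG, Chapter 9]. Fact (F3) goes back to Beurling [B] and is a special case of Essén's Wiener criterion [E].

**(F1)** An open set E ⊂ 𝔻 is minimally thin at ζ if and only if some Green potential majorizes P_ζ on E.

**(F2)** (Fatou–Naïm–Doob.) Let u ≥ 0 be superharmonic, with greatest harmonic minorant P[σ], and let h = P[ν] with ν ≠ 0. At ν-a.e. ζ, the quotient u/h has a finite minimal fine limit. In particular, {u ≥ Mh} is minimally thin at ζ for some M = M(ζ). If σ ⊥ ν, the limit is 0 ν-a.e., so for each ε > 0 the set {u ≥ εh} is minimally thin ν-a.e.

**(F3)** If the union of a family 𝓕 of squares is minimally thin at ζ, then S_𝓕(ζ) < ∞.

The squares have ρ-diameter bounded away from 1, and
$$\rho(\Phi_Q(x),\Phi_Q(x'))\asymp|x-x'|\qquad(x,x'\in[0,1)^2).\tag{2}$$
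For a positive harmonic function h, write h_Q = h(z_Q). Harnack's inequality gives h ≍ h_Q on Q and on its neighbours.

Let d be arc distance on 𝕋, normalized so that 𝕋 has length 1. Then
$$\kappa_Q(\zeta)\asymp\big(1+d(\zeta,\xi_Q)/\ell_Q\big)^{-2}.\tag{3}$$
If the squares of generation n are listed by increasing distance from ζ, the i-th one therefore has κ_Q(ζ) ≍ i⁻². Hence
$$\sum_Q\min(\ell_Q,\kappa_Q(\zeta))\lesssim\sum_n2^{-n/2}<\infty.\tag{4}$$

## 3. Counting zeros by conductance

A *cell of order j* in Q is the image under Φ_Q of a half-open dyadic square of side 2⁻ʲ. For z,w ∈ Q, let K_m(z,w) be the number of j ∈ {0,…,m} for which z and w lie in the same cell of order j. By (2) and the bound on the diameter of Q,
$$K_m(z,w)\lesssim g(z,w).\tag{5}$$
For a finitely supported probability measure μ on Q, put
$$E_m(\mu)=\iint K_m\,d\mu\,d\mu=\sum_{j=0}^m\ \sum_{T\text{ cell of order }j}\mu(T)^2.$$
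The first assertion below is the standard relation between energy and conductance on a tree; see [L].

**Lemma 4.** *If ∅ ≠ A ⊂ Q, then 1/γ_m(A) is the minimum of E_m(μ) over finitely supported probability measures on A. Moreover, c_Q is nonincreasing, and*
$$s\,c_Q(s)\le(s+2t)\,c_Q(t)\qquad(s,t\ge0).\tag{6}$$

*Proof.* The case m = 0 is clear. Suppose the nonempty quarters of A receive masses x_i. By induction, the least possible energy is 1 + Σ x_i²/γ_{m−1}(A_i). Minimizing subject to Σ x_i = 1 gives 1 + 1/Σ γ_{m−1}(A_i), in agreement with (1).

It follows that γ_m(A) is nondecreasing in A and nonincreasing in m. The inner sum in E_m(μ) is nonincreasing in j. So E_m(μ)/(m+1) is nonincreasing in m, and (m+1)γ_m(A) is nondecreasing.

If ⌊s⌋ ≥ ⌊t⌋, then (6) follows from monotonicity. Otherwise t ≥ 1, and
$$s\,c_Q(s)\le(\lfloor s\rfloor+1)c_Q(s)\le(\lfloor t\rfloor+1)c_Q(t)\le2t\,c_Q(t).\qquad∎$$

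By (6), c_Q(s) ≍ c_Q(t) whenever s ≍ t.

**Lemma 5.** *Let ∅ ≠ A ⊂ Q.*

*(A) Let τ be a finite positive measure on 𝔻 such that ∫ min(g(z,a), m+1) dτ(a) ≥ s for all z ∈ A. Then sγ_m(A) ≲ τ(𝔻).*

*(B) For t ≥ 1 there are points a₁,…,a_N ∈ A, possibly repeated, such that N ≲ tγ_{⌊t⌋}(A) and Σ g(z,a_i) ≥ t on A.*

*Proof.* (A) Let μ minimize E_m on A, and put R = E_m(μ) = 1/γ_m(A). Define
$$V(w)=\sum_{j=0}^m\mu\{z:\rho(z,w)\le2^{1-j}\}.$$
By (2), each cell of order j is within ρ-distance 2^{1−j} of only boundedly many cells of that order. Using 2μ(T)μ(T′) ≤ μ(T)² + μ(T′)², we get ∫ V dμ ≤ CR. Thus the finite set A′ = {w ∈ supp μ : V(w) ≤ 2CR} has μ(A′) ≥ 1/2.

Given a ∈ 𝔻, let w be a point of A′ nearest to a in the metric ρ. Then ρ(z,w) ≤ 2ρ(z,a) for z ∈ A′. Also
$$\min(g(z,a),m+1)\le\sum_{j=0}^m\mathbf 1_{\{\rho(z,a)\le2^{-j}\}}.$$
Therefore
$$\int_{A'}\min(g(z,a),m+1)\,d\mu(z)\le V(w)\le2CR.$$
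Integrating in a against τ gives s/2 ≤ 2CRτ(𝔻).

(B) We use a greedy choice in the manner of Leja. Put m = ⌊t⌋. Choose a₁,a₂,… ∈ A successively, subject to $\sum_{i<r}K_m(a_r,a_i)<t$, for as long as possible. If N points have been chosen, Lemma 4 applied to their empirical measure gives
$$N^2/\gamma_m(A)\le N(m+1)+2Nt\le4Nt.$$
So the process stops with N ≤ 4tγ_m(A). At that stage Σ K_m(z,a_i) ≥ t for every z ∈ A. By (5), it suffices to repeat each point a fixed number of times. ∎

## 4. Proof of Theorem 1

The next lemma separates nearby from distant mass, as is done for zeros in [MT] and [G2]. Discs of radius e^{−h(λ)} were used for Nevanlinna interpolation in [HMN].

**Lemma 6.** *Let h and H be positive harmonic functions. Let u ≥ 0 be superharmonic, with u ≥ H on Λ_h. Then the squares meeting Λ split into two families 𝒜 and ℬ such that u ≳ H on every square of 𝒜, and*
$$\sum_{Q\in\mathcal B}\ell_QH_Q\,c_Q(h_Q)<\infty.$$

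*Proof.* Write u = ∫ g(·,a) dτ(a) + P[σ], where ∫(1−|a|) dτ(a) < ∞. Let Q* = {w : ρ(w,Q) < 1/2} and
$$v_Q=\int_{\mathbb D\setminus Q^*}g(\cdot,a)\,d\tau(a)+P[\sigma].$$
Then 0 ≤ v_Q ≤ u, and v_Q is harmonic on Q*.

Put Q in 𝒜 if v_Q(λ) ≥ H(λ)/2 for some λ ∈ Λ∩Q. Harnack's inequality then gives u ≥ v_Q ≳ H on Q. Put the other squares meeting Λ in ℬ.

Let Q ∈ ℬ and λ ∈ Λ∩Q. The circle ρ(z,λ) = e^{−2−h(λ)} lies in Λ_h, and its closed disc lies in Q*. Average u ≥ H over this circle with respect to harmonic measure at λ. By Jensen's formula, the average of g(·,a) is min(g(λ,a), 2+h(λ)). Since v_Q(λ) < H(λ)/2, we obtain
$$\int_{Q^*}\min\big(g(\lambda,a),2+h(\lambda)\big)\,d\tau(a)\ge H(\lambda)/2\gtrsim H_Q.$$
Now 2+h(λ) ≲ ⌊h_Q⌋+1, and min(x,Cy) ≤ C min(x,y) for C ≥ 1. So Lemma 5(A) gives H_Q c_Q(h_Q) ≲ τ(Q*).

The sets Q* have bounded overlap, and 1−|a| ≍ ℓ_Q on Q*. Hence Σ ℓ_Q τ(Q*) < ∞. ∎

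**Lemma 7.** *Let τ be a finite positive measure on 𝕋 and let n ≥ 1. There is a finite Blaschke product b whose zeros satisfy Σ(1−|a|) = τ(𝕋), and such that*
$$\log\frac1{|b(z)|}\gtrsim P[\tau](z)\qquad\text{whenever }1-|z|\ge2^{-n-1}.$$

*Proof.* For each square Q of generation n with τ(I_Q) > 0, choose an integer N ≥ 2ⁿτ(I_Q). Put a zero of multiplicity N at a = (1−τ(I_Q)/N)ξ_Q. If ζ ∈ I_Q and 1−|z| ≥ 2^{−n−1}, then
$$|1-\bar az|\le|\zeta-z|+|a-\zeta|\lesssim|\zeta-z|.$$
Hence
$$Ng(z,a)\ge\frac N2\big(1-\rho(z,a)^2\big)=\frac{N(1-|a|^2)(1-|z|^2)}{2|1-\bar az|^2}\gtrsim\tau(I_Q)P_\zeta(z).$$
Average over ζ ∈ I_Q with respect to τ, and sum over Q. ∎

We now prove Theorem 1. All four conditions hold if ν = 0 or Λ = ∅, so we exclude these cases.

**(ii)⇒(i).** Take $f=Be^{h+i\tilde h}$, where $\tilde h$ is a harmonic conjugate of h.

**(i)⇒(iii).** Let ν = ν_f with |f| ≤ 1 on Λ. Put $F=fe^{-h-i\tilde h}$ and u = log(1/|F|). Then u ≥ 0 is superharmonic, its greatest harmonic minorant is P[σ_f], and u ≥ h on Λ. We claim that
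$$u\ge h/5\quad\text{on }\Lambda_h.\tag{7}$$
Let λ ∈ Λ, t = h(λ) and ρ(z,λ) < e^{−1−t}. The Schwarz–Pick lemma gives
$$|F(z)|\le\frac{e^{-t}+e^{-1-t}}{1+e^{-1-2t}},\qquad\text{so}\qquad u(z)\ge t+\log\frac{1+e^{-1-2t}}{1+e^{-1}}.$$
The last expression vanishes at t = 0, and its derivative is at least θ = (e−1)/(e+1) for t ≥ 0. Thus u(z) ≥ θh(λ) ≥ θ²h(z), by Harnack's inequality. Since θ² > 1/5, this proves (7). As σ_f ⊥ ν, condition (iii) follows from (F2).

**(iii)⇒(iv).** Suppose Λ_h is minimally thin at ζ. By (F1), there is a Green potential u ≥ P_ζ on Λ_h. Apply Lemma 6 with H = P_ζ. The part of the series in (iv) indexed by ℬ converges.

The union of 𝒜 lies in a set {u ≥ εP_ζ}, which is minimally thin at ζ by (F2) applied to δ_ζ. By (F3) and c_Q ≤ 1, the part indexed by 𝒜 also converges.

**(iv)⇒(ii).** For j ≥ 1, let ν_j be the restriction of ν to the set where the sum in (iv) lies in [j−1,j). Put h_j = P[ν_j], so that h = Σ h_j. Integrating the series against ν_j shows that Σ_Q ℓ_Q h_j(z_Q)c_Q(h_Q) < ∞. Choose n_j ≥ 1 with
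$$\sum_{n(Q)>n_j}\ell_Qh_j(z_Q)\,c_Q(h_Q)\le2^{-j}.$$
Let 𝒢 consist of the squares meeting Λ for which $\sum_{j:\,n_j<n(Q)}h_j(z_Q)\ge h_Q/2$. Then
$$\sum_{Q\in\mathcal G}\ell_Qh_Q\,c_Q(h_Q)\le2.\tag{8}$$

Let b_j be given by Lemma 7 for ν_j and n_j. Since Σ ν_j(𝕋) < ∞, the zeros of all the b_j together define a Blaschke product B₀. It satisfies log(1/|B₀|) ≳ h on {|z| < 1/2}. If Q meets Λ and Q ∉ 𝒢, then for z ∈ Q,
$$\log\frac1{|B_0(z)|}\gtrsim\sum_{j:\,n_j\ge n(Q)}h_j(z_Q)\ge h_Q/2\gtrsim h(z).$$

For Q ∈ 𝒢 we define a finite Blaschke product b_Q as follows.

- If h_Q ≥ 1, take as zeros the points given by Lemma 5(B) for A = Λ∩Q and t = h_Q.
- If h_Q < 1, so that c_Q(h_Q) = 1, apply Lemma 7 to $\tau=\ell_Qh_Q\delta_{\xi_Q}$ and n = n(Q).

In both cases log(1/|b_Q|) ≳ h on Λ∩Q, and the zeros of b_Q satisfy Σ(1−|a|) ≲ ℓ_Q h_Q c_Q(h_Q). By (8), all these zeros together define a Blaschke product B₁.

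We now have log(1/|B₀B₁|) ≳ h on all of Λ. A sufficiently high power of B₀B₁ satisfies (ii). ∎

**Proposition 8.** *Let ν ≠ 0 be hidden, and let h = P[ν]. The squares meeting Λ split into families 𝒜 and ℬ with*
$$S_{\mathcal A}<\infty\quad\nu\text{-a.e.},\qquad\sum_{Q\in\mathcal B}\ell_Qh_Q\,c_Q(h_Q)<\infty.\tag{9}$$
*Moreover, W < ∞ ν-a.e.*

*Proof.* Apply Lemma 6 with H = h to the function 5u from (7). Facts (F2) and (F3) give (9). By (6),
$$\int P_\zeta(z_Q)\,c_Q(P_\zeta(z_Q))\,d\nu(\zeta)\le(1+2\nu(\mathbb T))\,h_Q\,c_Q(h_Q).$$
So the part of W indexed by ℬ is ν-integrable. The remaining part is at most S_𝒜. ∎

## 5. Selecting one family for all boundary points

The difficulty in (a) is that a single family must work at every point of 𝕋. Independent random selection handles each fixed point almost surely, but may leave exceptional points. We repair all of these at small expected cost. Keeping each selection probability within a constant factor of a prescribed weight is in the spirit of quasi-uniform sampling for set cover problems [V].

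**Proposition 9.** *For each square let p_Q ∈ [0,1] and β_Q ∈ [0,∞). There is a family 𝓕 ⊂ {Q : p_Q > 0} such that*
$$\sum_{Q\in\mathcal F}\beta_Q\le2\sum_Qp_Q\beta_Q$$
*and, for every ζ ∈ 𝕋,*
$$\sum_Qp_Q\kappa_Q(\zeta)\lesssim1+S_{\mathcal F}(\zeta).\tag{10}$$

*Proof.* **Step 1: decomposing the kernel into chains.** We use the familiar one-third trick. Let 𝒟⁰ be the system of half-open dyadic arcs of 𝕋, with 𝕋 itself as generation 0. Let 𝒟¹ be its rotation by one third of a turn. For j ≥ 1, generation-j endpoints from different systems are at distance at least 2⁻ʲ/3. So two points at distance less than 2⁻ʲ/3 lie in a common generation-j arc of at least one system.

For s ∈ {0,1}, m ≥ 0 and n(Q) ≥ m, let J_{s,m}(Q) be the arc of 𝒟ˢ of generation n(Q)−m that contains ξ_Q. Put
$$\Gamma_{s,m}(\zeta)=\{Q:n(Q)\ge m,\ \zeta\in J_{s,m}(Q)\}.$$
Given Q and ζ, let m₀ ≤ n(Q) be the least m such that Q ∈ Γ_{s,m}(ζ) for some s. Then d(ζ,ξ_Q) ≤ 2^{m₀}ℓ_Q. If m₀ ≥ 1, we also have d(ζ,ξ_Q) ≥ 2^{m₀−1}ℓ_Q/3. So (3) gives κ_Q(ζ) ≍ 4^{−m₀}, and hence
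$$\kappa_Q(\zeta)\asymp\sum_{s=0}^1\sum_{m\ge0}4^{-m}\,\mathbf 1_{\{Q\in\Gamma_{s,m}(\zeta)\}}.\tag{11}$$

For fixed (s,m), partially order the squares of generation at least m as follows. Write Q′ ≺ Q if J_{s,m}(Q′) strictly contains J_{s,m}(Q), or if these arcs coincide and Q′ has the smaller angular index k. Each square has finitely many predecessors. Each Γ_{s,m}(ζ) can be listed as Q₁ ≺ Q₂ ≺ ⋯, and the predecessors of Q_i are then exactly Q₁,…,Q_{i−1}.

**Step 2: the random family.** Let X_Q be independent Bernoulli variables with means p_Q. Let U be uniform on [0,1) and independent of them. For each (s,m) and each Q with n(Q) ≥ m, use the corresponding order to define
$$x_Q=\sum_{Q'\prec Q}p_{Q'},\qquad Z_Q=\lfloor U+x_Q+p_Q\rfloor-\lfloor U+x_Q\rfloor,\qquad \Delta_Q=\sum_{Q'\prec Q}\big(\tfrac12p_{Q'}-X_{Q'}\big).$$
We suppress the dependence of these quantities on (s,m). The variable Z_Q takes values in {0,1}, has mean p_Q, and is independent of Δ_Q.

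Put Q in 𝓕 if X_Q = 1, or if for some (s,m) we have both Z_Q = 1 and Δ_Q > m+2.

A Bernoulli variable X of mean p satisfies
$$\mathbb E\,e^{p/2-X}=e^{p/2}\big(1-(1-e^{-1})p\big)\le1.$$
By independence and Markov's inequality, ℙ(Δ_Q > m+2) ≤ e^{−m−2}. Therefore
$$\mathbb P(Q\in\mathcal F)\le p_Q\Big(1+2\sum_{m\ge0}e^{-m-2}\Big)\le2p_Q.$$
So there is an outcome for which 𝓕 ⊂ {p_Q > 0} and Σ_𝓕 β_Q ≤ 2Σ p_Qβ_Q.

**Step 3: every outcome satisfies (10).** Fix ζ, s and m, and list Γ_{s,m}(ζ) as Q₁ ≺ Q₂ ≺ ⋯. Given r ≥ 1, let v ≤ r be the largest index with $\Delta_{Q_v}\le m+2$. It exists because $\Delta_{Q_1}=0$. Then
$$\sum_{i<v}X_{Q_i}\ge\tfrac12\sum_{i<v}p_{Q_i}-m-2.$$
For v < i ≤ r, the square Q_i belongs to 𝓕 whenever $Z_{Q_i}=1$. Since $x_{Q_{i+1}}=x_{Q_i}+p_{Q_i}$, the sum of these variables telescopes, and
$$\sum_{v<i\le r}Z_{Q_i}\ge\sum_{v<i\le r}p_{Q_i}-1.$$
Add the two estimates, use $p_{Q_v}\le1$, and let r → ∞. This gives
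$$\tfrac12\sum_{Q\in\Gamma_{s,m}(\zeta)}p_Q\le\#\big(\mathcal F\cap\Gamma_{s,m}(\zeta)\big)+m+4.$$
Multiply by 4⁻ᵐ and sum over s and m. By (11), we obtain (10). ∎

## 6. Proof of Theorem 2

Theorem 1 with ν = δ_ζ shows that three statements are equivalent: W(ζ) < ∞; the measure δ_ζ is hidden; the set $\Lambda_{P_\zeta}$ is minimally thin at ζ. This gives (f)⇔(g) and (c)⇒(f). Proposition 8 gives (f)⇒(c).

The implications (a)⇒(b)⇒(d)⇒(e) are immediate. It remains to prove (e)⇒(f)⇒(a).

**(e)⇒(f).** Suppose W(ζ) < ∞, and put t_Q = P_ζ(z_Q). Let Q meet Λ, with t_Q ≥ 1. Its closure is covered by the boundedly many squares Q′ that meet it, and t_{Q′} ≍ t_Q for these squares.

Apply Lemma 5(B), with t = t_Q, to each nonempty set $\Lambda\cap\overline Q\cap Q'$. We obtain N_Q points of $\overline Q$ in total, which show that w_Q(N_Q) ≥ t_Q. By (6),
$$N_Q\lesssim\sum_{Q'\cap\overline Q\ne\emptyset}t_{Q'}\,c_{Q'}(t_{Q'}).$$
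Set N_Q = 0 for all other squares. Then Σ ℓ_Q N_Q ≲ W(ζ), so (N_Q) is a Blaschke distribution. By (4), every admissible 𝓕 satisfies
$$S_{\mathcal F}(\zeta)\le\sum_{Q\in\mathcal F}\ell_Qw_Q(N_Q)+\sum_{t_Q<1}\kappa_Q(\zeta)<\infty.$$
So (e) fails.

**(f)⇒(a).** Fix a Blaschke distribution. For Q meeting Λ, write w_Q = w_Q(N_Q) ∈ [0,∞].

Let t be finite, with 0 < t ≤ w_Q. There are N_Q points with Σ g(z,a_i) ≥ t/2 on Λ∩Q. This inequality persists when each summand is truncated at ⌊t⌋+1. Lemma 5(A) therefore gives
$$t\,c_Q(t)\le CN_Q\qquad(0\le t\le w_Q,\ t<\infty).\tag{12}$$

If Q meets Λ and w_Q < ∞, set p_Q = c_Q(w_Q) and β_Q = ℓ_Q w_Q. Otherwise set p_Q = β_Q = 0. By (12), Σ p_Qβ_Q < ∞. Also, for every square and every t ≥ 0,
$$t\,c_Q(t)\le t\,p_Q+CN_Q.$$
This is trivial if Q misses Λ. It follows from (12) if t ≤ w_Q, and from the monotonicity of c_Q if t > w_Q. Taking t = P_ζ(z_Q), multiplying by ℓ_Q and summing gives
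$$W(\zeta)\le\sum_Qp_Q\kappa_Q(\zeta)+C\sum_Q\ell_QN_Q.$$
The family 𝓕 supplied by Proposition 9 is admissible. By (10), S_𝓕(ζ) = ∞ whenever W(ζ) = ∞. This proves (a). ∎

The last argument also applies when Λ is not sampling. For every Blaschke distribution, it gives one admissible family whose series diverges at every ζ for which δ_ζ is not hidden.

## 7. Applications

**Corollary 10.** *A finite positive measure that is absolutely continuous with respect to a hidden measure is hidden. A countable sum of hidden measures is hidden if its total mass is finite.*

*Proof.* Let 0 ≠ ν′ ≪ ν with ν hidden, and put h = P[ν] and h′ = P[ν′]. By (F2), (F3) and Harnack's inequality, for ν′-a.e. ζ there is M such that the sum of κ_Q(ζ) over the squares with h_Q > Mh′_Q is finite. On the other squares, (6) gives c_Q(h′_Q) ≤ (1+2M)c_Q(h_Q). So ν′ satisfies (iv).

If ν = Σ ν_j with each ν_j hidden, then c_Q(P[ν](z_Q)) ≤ c_Q(P[ν_j](z_Q)). So the series in (iv) for ν converges ν_j-a.e. for every j, and hence ν-a.e. ∎

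### Proof of Theorem 3

Here constants may depend on Λ and ν. By separation, each square contains at most M points of Λ. Every probability measure on Λ∩Q then has energy E_m between (m+1)/M and m+1. Thus
$$c_Q(t)\asymp\frac1{1+t}\qquad\text{if }Q\text{ meets }\Lambda.\tag{13}$$

*Sufficiency.* By Corollary 10, we may assume that ν is supported on one Beurling–Carleson set K. For ξ ∈ I_Q and ζ ∈ K we have |ξ−ζ| ≲ |z_Q−ζ|. Hence h = P[ν] satisfies h_Q ≲ ℓ_Q/dist(ξ,K)². The ν-integral of the series in (iv) is therefore
$$\sum_Q\ell_Qh_Qc_Q(h_Q)\lesssim\int_{\mathbb T}\sum_{n\ge1}\min\Big(1,\frac{2^{-n}}{\operatorname{dist}(\xi,K)^2}\Big)|d\xi|\lesssim\int_{\mathbb T}\Big(1+\log^+\frac1{\operatorname{dist}(\xi,K)}\Big)|d\xi|.$$
This is finite, so ν is hidden.

*Necessity.* Let ν ≠ 0 be hidden, and take 𝒜 and ℬ from Proposition 8. By (9) and (13), the family ℬ′ = {Q ∈ ℬ : h_Q ≥ 1} satisfies Σ_{ℬ′} ℓ_Q < ∞. We finish with a covering argument; compare the area condition of Ivrii and Nicolau [IN].

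For ζ ∈ 𝕋 and large n, choose λ ∈ Λ with ρ(λ,(1−2⁻ⁿ)ζ) < r. The square Q = Qⁿ(ζ) containing λ satisfies
$$|n(Q)-n|\le C,\qquad d(\zeta,\xi_Q)\le C2^{-n},\qquad\kappa_Q(\zeta)\gtrsim1.$$
For ν-a.e. ζ, both S_𝒜(ζ) and the series in (iv) converge. In view of (13), this forces Qⁿ(ζ) ∈ ℬ′ for all large n.

Let U_n be the union of the closed arcs {ξ : d(ξ,ξ_Q) ≤ C2⁻ⁿ} over those Q ∈ ℬ′ with |n(Q)−n| ≤ C. Then ν is carried by the union of the closed sets $K_N=\bigcap_{n\ge N}U_n$. For n ≥ N, the 2⁻ⁿ-neighbourhood of K_N has length at most a constant times
$$\sum_{Q\in\mathcal B',\ |n(Q)-n|\le C}\ell_Q.$$
These lengths are summable in n. So log⁺(1/dist(·,K_N)) is integrable, and K_N is a Beurling–Carleson set. ∎

### Repeated patterns

The last application illustrates how (f) can be computed.

**Corollary 11.** *Let ∅ ≠ A ⊂ [0,1)² and Λ = ⋃_Q Φ_Q(A). Then Λ is sampling for 𝒩 if and only if $\sum_j\gamma_{2^j}(A)=\infty$.*

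*Proof.* The square of generation n with ζ ∈ I_Q has κ_Q(ζ) ≍ 1 and P_ζ(z_Q) ≍ 2ⁿ. So $W(\zeta)\gtrsim\sum_{n\ge1}\gamma_{2^n}(A)$.

Conversely, fix j ≥ 0. By (3), squares of generation n with P_ζ(z_Q) ≥ 2ʲ occur only when n ≥ j−C, and the sum of κ_Q(ζ) over them is ≲ 2^{−(n−j)/2}. Hence the squares with 2ʲ ≤ P_ζ(z_Q) < 2^{j+1} contribute $\lesssim\gamma_{2^j}(A)$ to W(ζ). By (4), those with P_ζ(z_Q) < 1 contribute a bounded amount. Now apply Theorem 2. ∎

**Example.** For α ≥ 1, let A_α = {(exp(−(log i)^α), 0) : i ≥ 2}. The corresponding countable set Λ is sampling exactly when α = 1.

For α = 1, the uniform measure on the first m points has E_m ≲ log m, because these points are (m+1)⁻²-separated. Hence $\gamma_{2^j}(A_1)\gtrsim1/j$.

Now let α > 1, let m be large, and let μ be a probability measure on A_α. If the points with i ≤ √m carry at least half the mass, then E_m(μ) ≥ √m/4. Otherwise at least half the mass lies in a single dyadic square of order j, for every j ≤ (½ log m)^α. Then E_m(μ) ≥ ¼(½ log m)^α. Thus $\gamma_{2^j}(A_\alpha)=O(j^{-\alpha})$, which is summable.

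## References

[AG] D. H. Armitage and S. J. Gardiner, *Classical Potential Theory*, Springer, 2001.

[B] A. Beurling, A minimum principle for positive harmonic functions, *Ann. Acad. Sci. Fenn. Ser. A I* 372 (1965).

[E] M. Essén, On minimal thinness, reduced functions and Green potentials, *Proc. Edinburgh Math. Soc.* 36 (1993).

[G1] S. J. Gardiner, Sets of determination for harmonic functions, *Trans. Amer. Math. Soc.* 338 (1993).

[G2] S. J. Gardiner, Sets of determination for the Nevanlinna class, *Bull. London Math. Soc.* 42 (2010).

[HL] W. K. Hayman and T. J. Lyons, Bases for positive continuous functions, *J. London Math. Soc.* (2) 42 (1990).

[HMN] A. Hartmann, X. Massaneda and A. Nicolau, Finitely generated ideals in the Nevanlinna class, arXiv:1605.08160.

[IN] O. Ivrii and A. Nicolau, Beurling–Carleson sets, inner functions and a semi-linear equation, arXiv:2210.01270.

[L] R. Lyons, Random walks, capacity and percolation on trees, *Ann. Probab.* 20 (1992).

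[MT] X. Massaneda and P. J. Thomas, Sampling sets for the Nevanlinna class, *Rev. Mat. Iberoam.* 24 (2008), 353–385; arXiv:math/0606490.

[MT2] X. Massaneda and P. J. Thomas, From H^∞ to 𝒩. Pointwise properties and algebraic structure in the Nevanlinna class, arXiv:1911.01713.

[V] K. Varadarajan, Weighted geometric set cover via quasi-uniform sampling, *Proc. 42nd ACM Symposium on Theory of Computing* (2010).
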